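\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\lcp}{\lambda_{\mathrm c,p}}

\title[A direct proof of RSB at arbitrary depth]
{A direct proof of replica symmetry breaking at arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

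\begin{document}

\begin{abstract}
Aronow and Lopatto recently showed that mixed $p$-spin Ising models have
open $k$-RSB phases for every $k$, and that adding a term $\lambda q^p$ of
high degree to a nondegenerate $r$-RSB covariance causes a single
transition to $(r+1)$-RSB, near twice the entropy of the unperturbed model.
We give a short proof of both theorems. Instead of constructing a candidate
minimizer, we count the support points of the Parisi measure itself. The
count, and the uniqueness of the transition, follow from one stability
inequality for the magnetization martingale and an elementary bound on its
rate of convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equilibrium state of a mean-field spin glass is described by a
probability measure on $[0,1]$, the Parisi measure. In the picture proposed
by Parisi \cite{Parisi}, each point of its support is one level in a
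hierarchy of clusters of spin configurations. The measure is called
$k$-step replica symmetry breaking, or $k$-RSB, when its support has exactly
$k+1$ points. It is natural to ask which values of $k$ occur, and how a
model passes from one value to the next.

On the rigorous side, the Parisi measure is defined by a variational
formula for the free energy, established by Guerra \cite{Guerra}, Talagrand
\cite{Talagrand}, and Panchenko \cite{Panchenko}. Auffinger and Chen showed
that the minimizer is unique \cite{ACunique} and that, without an external
field, its support contains the origin \cite{ACproperties}. First-order
conditions that characterize it are due to Jagannath and Tobasco
\cite{JTphase} and to Chen \cite{Chen}.

Determining the support from these conditions is usually hard. For Ising
spins, Zhou \cite{ZhouI,ZhouII} established the $1$-RSB phase of the pure
$p$-spin model and the transition out of it predicted by Gardner
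\cite{Gardner}, and Lopatto \cite{Lopatto} showed that the support is an
interval in the low-temperature Sherrington--Kirkpatrick model. For
spherical spins, Talagrand \cite{TalagrandMultiple} found models with many
separated overlap scales, and examples with exactly two and three steps at
zero temperature appear in \cite{AuffingerZeng,ZhouSpherical}.

Arbitrary finite depth was reached by Aronow and Lopatto \cite{AL}, who add
interactions of very high degree one at a time. Their proof builds a
candidate minimizer by three successive finite-dimensional reductions, in
the location of the new atom, the old atoms, and the new mass. It controls
these reductions in $C^3$ through smoothness estimates and large-variance
expansions for the Cole--Hopf recursion, and then checks that the candidate
is optimal. Here we prove their two main theorems without any of these
constructions. We use no result of \cite{AL}. The only outside inputs are
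the standard facts \eqref{eq:optimality}, \eqref{eq:derivative},
\eqref{eq:bounds}, and \eqref{eq:sde} about the Parisi problem.

\subsection{Main results}

We call a polynomial $\Xi(q)=\sum_pc_pq^p$ an \emph{admissible covariance}
if the sum is over a nonempty finite set of positive even integers, all
$c_p$ are positive, and $\Xi''(0)<1$. The associated model is the centered
Gaussian field on $\{-1,1\}^N$ with
\[
 \E H_N(\sigma^1)H_N(\sigma^2)
 =N\,\Xi\Bigl(\frac1N\sum_{i=1}^N\sigma_i^1\sigma_i^2\Bigr).
\]
The inverse temperature is absorbed into $\Xi$, and there is no external
field. The Parisi functional $\Pp_\Xi$ and the notion of a nondegenerate
Parisi measure are recalled in Section~\ref{sec:stability}. The following
are Theorems~1.1 and~1.2 of \cite{AL}.

\begin{theorem}\label{thm:main}
Let $k\geq1$. There are even integers $4=p_0<p_1<\dots<p_k$ and a nonempty
open set $\mathcal O_k\subset(0,\infty)^{k+1}$ such that the Parisi measure
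of $\sum_{j=0}^kc_jq^{p_j}$ is $k$-RSB whenever
$(c_0,\dots,c_k)\in\mathcal O_k$.
\end{theorem}

\begin{theorem}\label{thm:transition}
Suppose that $\Xi$ is admissible and has a nondegenerate $r$-RSB Parisi
measure, where $r\geq0$. Put
\[
 \mathfrak p(b)=\min_\mu\Pp_{b^2\Xi}(\mu),\qquad
 s_\Xi=\mathfrak p(1)-\mathfrak p'(1).
\]
Then $s_\Xi>0$, and some $\eta\in(0,2s_\Xi)$ has the following property.
For each sufficiently large even $p$, there is a unique
$\lcp\in(2s_\Xi-\eta,2s_\Xi+\eta)$ such that the Parisi measure of
$\Xi_{p,\lambda}(q)=\Xi(q)+\lambda q^p$ is
\[
 \begin{cases}
 r\text{-RSB}&\text{if }0\leq\lambda\leq\lcp,\\
 (r+1)\text{-RSB}&\text{if }\lcp<\lambda\leq2s_\Xi+\eta.
 \end{cases}
\]
In this range it is degenerate only at $\lambda=\lcp$. Finally,
$\lcp\to2s_\Xi$ as $p\to\infty$.
\end{theorem}

In \cite{AL}, the phase diagram is stated for $|\lambda-2s_\Xi|\leq\eta$;
our argument covers all smaller $\lambda\geq0$ at no extra cost. That paper
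also contains asymptotics for the location and mass of the new atom
\cite[Theorem~4.12 and Corollary~5.2]{AL}. These go beyond the two theorems
above, and we do not reprove them.

\subsection{Ideas of the proof}

In the variable $t=\Xi'(q)$, the first-order conditions say that a function
$D$, which depends only on the measure, lies above a function $L$, which
depends only on the covariance, and touches it on the support. Both
functions are nondecreasing and concave on $[0,\infty)$, and
$L(\infty)=\Xi(1)$. For large $p$, the term $\lambda q^p$ barely moves $L$
on $[0,\sqrt p]$ but raises $L(\infty)$ by $\lambda$. The room available
for this is $D(\infty)-\Xi(1)$, which turns out to equal $2s_\Xi$.

\emph{Step 1: Compare the two minimizers.}
We introduce a nonnegative quantity $M(\zeta,\wt\zeta)$ that controls the
distance between two measures and between their magnetization processes
(Lemma~\ref{lem:stability}). It does so on bounded intervals, regardless of
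how far the support of $\wt\zeta$ extends. For the Parisi measures of $\Xi$
and $\Xi_{p,\lambda}$, the first-order conditions give
$M\leq(\lambda-2s_\Xi)_++o(1)$.

\emph{Step 2: Count the contact points.}
By Rolle's theorem, an interval on which $(D-L)''>0$ contains at most one
point of contact. Step~1 provides such an interval around each old atom,
and shows that it carries mass. The exponential decay of $D''$ provides one
more such interval, beyond $\sqrt p$. There is no contact elsewhere, so the
Parisi measure has $r+1$ or $r+2$ atoms.

\emph{Step 3: Show that the transition happens once.}
Between two values of $\lambda$ at which the new atom is absent, the same
stability inequality shows that $D$ moves at a rate exponentially small in
$p$. Near a contact point beyond $\sqrt p$, the function $L$ rises at a
rate of order one. Such a contact is thus impossible at the smaller value
of $\lambda$, and a connectedness argument finishes the proof.

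Several ingredients come from earlier work. The high-degree perturbation,
the nondegeneracy condition, the role of the entropy, and the iteration in
Section~\ref{sec:iteration} are due to \cite{AL}. So is the division into
three regions in Step~2, with a curvature bound in the last one, which is
applied there to the candidate minimizer. The change of variable and the
convex dual of $\Xi$ appear in the Hopf--Lax form of the Parisi formula
\cite{Mourrat,MourratPanchenko}. Lemma~\ref{lem:stability} refines the
control-theoretic proof of convexity in \cite{ACunique,JTdynamic}. That
proof discards two nonnegative remainders; \cite[Lemma~A.6]{AL} retains the
terminal one, while we retain the running one. Testing two control problems
with each other's optimizers and adding the results is familiar from the
uniqueness argument of Lasry and Lions \cite{LasryLions}.

\section{First variation and stability}\label{sec:stability}

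For a probability measure $\mu$ on $[0,1]$, let $u_\mu$ be the weak
solution of
\[
 \partial_qu_\mu+\frac{\Xi''(q)}2
 \bigl(u_{\mu,xx}+\mu([0,q])\,u_{\mu,x}^2\bigr)=0,
 \qquad u_\mu(1,x)=\log\cosh x.
\]
The Parisi measure is the unique minimizer of
\[
 \Pp_\Xi(\mu)=\log2+u_\mu(0,0)-\frac12\int_0^1q\,\Xi''(q)\mu([0,q])\dd q.
\]
With $B$ a Brownian motion, let $Z_0=0$ and
$\dd Z_q=\Xi''(q)\mu([0,q])u_{\mu,x}(q,Z_q)\dd q+\sqrt{\Xi''(q)}\dd B_q$.
The first-variation function is
\[
 f(q)=\frac12\int_0^q\Xi''(s)\bigl(\E u_{\mu,x}(s,Z_s)^2-s\bigr)\dd s.
\]
The Parisi measure $\mu$ is carried by the set where $f$ is maximal
(\cite[Proposition~1.1]{JTphase}; see also \cite{Chen}), and its support
contains $0$ \cite[Theorem~1]{ACproperties}. Since $f(0)=0$, this gives
\begin{equation}\label{eq:optimality}
 f\leq0\ \text{ on }[0,1],\qquad 0\in\supp\mu\subset\{f=0\}.
\end{equation}
The minimum of $\Pp_\Xi$ is a convex function of the parameters
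$\beta_p=\sqrt{c_p}$, with partial derivatives
$\beta_p(1-\int q^p\dd\mu)$ \cite{TalagrandMeasures,PanchenkoDiff}. It is
therefore differentiable, and
\begin{equation}\label{eq:derivative}
 \mathfrak p'(1)=\Xi(1)-\int\Xi\dd\mu.
\end{equation}

\begin{definition}[{\cite[Definition~2.3]{AL}}]
A finitely supported Parisi measure $\mu$ is \emph{nondegenerate} if
$\{f=0\}=\supp\mu$ and $f''<0$ at each positive atom of $\mu$.
\end{definition}

\subsection{The variance variable and curvature bounds}

Let $\zeta$ be a compactly supported probability measure on $[0,\infty)$,
and write $\alpha(t)=\zeta([0,t])$. Choose a horizon $S>0$ with
$\alpha(S)=1$, and let $u$ solve
\[
 u_t+\tfrac12\bigl(u_{xx}+\alpha u_x^2\bigr)=0,\qquad u(S,x)=\log\cosh x.
\]
Where $\alpha=1$, we have $u(t,x)=\log\cosh x+(S-t)/2$. Hence $u_x$ does
not depend on $S$, and is defined for all $t\geq0$. Set
\[
 X_t=B_t+\int_0^t\alpha(s)u_x(s,X_s)\dd s,\qquad
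 U_t=u_x(t,X_t),\qquad V_t=u_{xx}(t,X_t),
\]
and
\[
 \Gamma(t)=\E U_t^2,\qquad D(t)=\int_0^t\bigl(1-\Gamma(s)\bigr)\dd s.
\]
Tildes and subscripts on $\zeta$ are passed on to all of these objects. We
always use the same Brownian motion.

After a linear change of time, $u$ solves the Parisi equation with
covariance $Sq^2/2$, so the following facts are available
\cite[Proposition~2 and Lemma~2]{ACunique}, \cite[Theorem~4]{JTdynamic}.
The spatial derivatives of $u$ are bounded and continuous, $u$ is regular
enough in time for It\^o's formula, and
\begin{gather}
 |u_x|<1,\qquad 0<u_{xx}\leq1,\qquad |u_{xxx}|\leq4,\label{eq:bounds}\\
 \dd U_t=V_t\dd B_t,\qquad
 \dd V_t=-\alpha(t)V_t^2\dd t+u_{xxx}(t,X_t)\dd B_t.\label{eq:sde}
\end{gather}
Since $u$ is even in $x$, we have $U_0=0$. It follows from \eqref{eq:sde}
that
\begin{equation}\label{eq:means}
 \Gamma'(t)=\E V_t^2,\qquad
 \frac{\dd}{\dd t}\E V_t=-\alpha(t)\Gamma'(t)\quad\text{a.e.}
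\end{equation}
In particular, $D$ is strictly increasing and concave.

\begin{lemma}\label{lem:curvature}
The function $\Gamma'$ is $16$-Lipschitz, and
\begin{equation}\label{eq:decay}
 \Gamma'(t)\leq1-\Gamma(t)\leq
 \exp\Bigl(-\frac12\int_0^t\alpha(s)^2\dd s\Bigr),\qquad t\geq0.
\end{equation}
If $\alpha(T)=1$, then $\Gamma'\geq c_T$ on $[0,T]$, where $c_T>0$ depends
only on $T$.
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eq:bounds},
$\Gamma''=\E[u_{xxx}(t,X_t)^2-2\alpha V_t^3]\in[-2,16]$ almost everywhere.
Next, take $S\geq t$. By \eqref{eq:sde} and $V_S=1-U_S^2$,
\[
 V_t=\E\Bigl[V_S+\int_t^S\alpha V^2\dd s\Bigm|\mathcal F_t\Bigr],\qquad
 1-U_t^2=\E\Bigl[V_S+\int_t^SV^2\dd s\Bigm|\mathcal F_t\Bigr].
\]
As $\alpha(t)\leq\alpha\leq1$ on $[t,S]$, we get
$\alpha(t)(1-U_t^2)\leq V_t\leq1-U_t^2$. The upper bound gives
$\Gamma'\leq\E V\leq1-\Gamma$. The lower bound shows that
$R=\sqrt{1-U^2}$ has drift
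\[
 -\tfrac12V^2R^{-3}\leq-\tfrac12\alpha^2R.
\]
The diffusion coefficient $-UV/R$ of $R$ is bounded, so
$\E R_t\leq\exp(-\frac12\int_0^t\alpha^2)$. Since
$1-\Gamma=\E R^2\leq\E R$, this proves \eqref{eq:decay}. Finally, if
$\alpha(T)=1$ and $t\leq T$, then
\[
 \sqrt{\Gamma'(t)}\geq\E V_t\geq\E V_T=\E\sech^2X_T
 \geq\E\sech^2(T+|B_T|).\qedhere
\]
\end{proof}

\subsection{The contact set}

For an admissible $\Xi$, let $q(t)$ be the inverse of $\Xi'$ on
$[0,\Xi'(1)]$, and put $q(t)=1$ for larger $t$. Define
\begin{equation}\label{eq:L}
 L(t)=\min_{0\leq y\leq1}\bigl\{(1-y)t+\Xi(y)\bigr\}
 =\int_0^t\bigl(1-q(s)\bigr)\dd s.
\end{equation}
The minimum is attained at $y=q(t)$. The function $L$ is nondecreasing, and
equals $\Xi(1)$ for $t\geq\Xi'(1)$.

Let $\zeta$ be the image of $\mu$ under $\Xi'$. The substitution
$t=\Xi'(q)$ turns $u_\mu$ and $Z$ into $u$ and $X$, the latter in law. Thus
\begin{equation}\label{eq:dictionary}
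 f=\tfrac12(L-D)\circ\Xi',\qquad
 \Pp_\Xi(\mu)=\log2+u(0,0)-\frac12\int_0^S\alpha(t)q(t)\dd t.
\end{equation}
The second formula holds for $S=\Xi'(1)$, and hence for all larger $S$,
because the changes in its last two terms cancel. When $\mu$ is the Parisi
measure of $\Xi$, we give the same name to $\zeta$, and call
\[
 K=\{t\geq0:D(t)=L(t)\}
\]
the \emph{contact set}.

\begin{lemma}\label{lem:contact}
Let $\zeta$ be the Parisi measure of an admissible covariance $\Xi$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $D\geq L$ on $[0,\infty)$,
$0\in\supp\zeta\subset K\subset[0,\Xi'(1))$, and $\Gamma=q$ on $K$.
\item If $I$ is an interval and $\Gamma'<q'$ on $I\cap(0,\Xi'(1))$, then
$I$ contains at most one point of $K$.
\item A finitely supported $\zeta$ is nondegenerate if and only if
$K=\supp\zeta$ and $\Gamma'<q'$ on $K\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
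By \eqref{eq:optimality}, we have $0\in\supp\zeta\subset K$ and $D\geq L$
on $[0,\Xi'(1)]$. Beyond this interval, $D$ increases and $L$ is constant.
The derivative $q-\Gamma$ of $D-L$ vanishes at $0$ and at every positive
minimum point, so $\Gamma=q$ on $K$. As $\Gamma<1$, this forces
$K\subset[0,\Xi'(1))$. Part~(ii) is Rolle's theorem for $q-\Gamma$. For
(iii), note that $f''(q(t))=\frac12\Xi''(q(t))^2(\Gamma'-q')(t)$ at
positive contact points $t$.
\end{proof}

\subsection{The stability inequality}

For two compactly supported probability measures on $[0,\infty)$, define
\[
 M(\zeta,\wt\zeta)=\int_0^\infty(\wt\alpha-\alpha)(\wt\Gamma-\Gamma)\dd t
 =\int(\wt D-D)\dd(\wt\zeta-\zeta).
\]
The two expressions agree by integration by parts. If $\zeta$ and
$\wt\zeta$ are the Parisi measures of $\Xi$ and $\wt\Xi$, then
Lemma~\ref{lem:contact}(i) gives
\begin{equation}\label{eq:M-upper}
 M(\zeta,\wt\zeta)\leq\int(\wt L-D)\dd\wt\zeta+\int(L-\wt L)\dd\zeta
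 \leq\int(\wt L-L)\dd(\wt\zeta-\zeta).
\end{equation}
The next lemma bounds $M$ from below. It matters that the constant does not
depend on the support of $\wt\zeta$.

\begin{lemma}\label{lem:stability}
Let $T>0$, and suppose that $\alpha(T)=1$. Then $M=M(\zeta,\wt\zeta)\geq0$,
and the following hold with a constant $C$ that depends only on $T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|\wt\Gamma-\Gamma|\leq C\sqrt M$ on $[0,T]$. If
$\wt\alpha(T)=1$ too, this bound holds on $[0,\infty)$.
\item For every Lipschitz function $\varphi$ on $[0,T]$ that vanishes at
both endpoints,
\[
 \Bigl|\int_0^T\varphi\,(\wt\alpha-\alpha)\dd t\Bigr|
 \leq C\|\varphi'\|_\infty\sqrt M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq:U-close}
 \E\int_0^T(\wt V_t-V_t)^2\dd t=\E(\wt U_T-U_T)^2\leq CM,
\end{equation}
where the equality is the It\^o isometry. Use a common horizon
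$S\geq T+1$ for both measures, and let
\[
 Y_t=B_t+\int_0^t\alpha\wt U\dd s,\qquad e_t=\wt U_t-u_x(t,Y_t).
\]
The drift of $u(t,Y_t)$ is $\frac12\alpha(\wt U^2-e^2)$, so
\begin{equation}\label{eq:verification}
 u(0,0)=\E\log\cosh Y_S-\frac12\int_0^S\alpha\wt\Gamma\dd t
 +\frac12\E\int_0^S\alpha e^2\dd t.
\end{equation}
The special case $\wt\zeta=\zeta$, which holds for every measure, reads
\begin{equation}\label{eq:value}
 u(0,0)=\E\log\cosh X_S-\frac12\int_0^S\alpha\Gamma\dd t.
\end{equation}
Since $\log\cosh$ is convex and $\wt U$ is a martingale with
$\wt U_S=\tanh\wt X_S$,
\[
 \E\log\cosh Y_S-\E\log\cosh\wt X_S
 \geq\E\bigl[\wt U_S(Y_S-\wt X_S)\bigr]
 =\int_0^S(\alpha-\wt\alpha)\wt\Gamma\dd t.
\]
Subtracting \eqref{eq:value} for $\wt\zeta$ from \eqref{eq:verification},
we obtain
\[
 u(0,0)-\wt u(0,0)\geq\frac12\int_0^S(\alpha-\wt\alpha)\wt\Gamma\dd t
 +\frac12\E\int_0^S\alpha e^2\dd t.
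\]
Exchanging the measures and dropping the last term gives
$\wt u(0,0)-u(0,0)\geq\frac12\int_0^S(\wt\alpha-\alpha)\Gamma\dd t$. The
sum of these two inequalities is
\begin{equation}\label{eq:running}
 \E\int_0^S\alpha e^2\dd t\leq M.
\end{equation}

Because $u_x$ is one-Lipschitz in $x$, we have
$|\wt U_t-U_t|\leq|e_t|+|Y_t-X_t|$. Also,
$Y_t-X_t=\int_0^t\alpha(\wt U-U)\dd s$. By Gr\"onwall's inequality,
\[
 |Y_t-X_t|\leq\exp(T+1)\int_0^{T+1}\alpha|e|\dd s,\qquad t\leq T+1,
\]
and the right side has second moment at most $CM$ by \eqref{eq:running}.
Now $(\wt U-U)^2$ is a submartingale and $\alpha=1$ on $[T,T+1]$. Therefore
\[
 \E(\wt U_T-U_T)^2\leq\int_T^{T+1}\E(\wt U_t-U_t)^2\dd t\leq2M+2CM,
\]
which proves \eqref{eq:U-close}.

(i) We have $|\wt\Gamma(t)-\Gamma(t)|\leq2\E|\wt U_t-U_t|$, and for
$t\leq T$ the last expectation is at most its value at $T$. If
$\wt\alpha(T)=1$, then after time $T$ both $X$ and $\wt X$ solve
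$\dd X=\tanh X\dd t+\dd B$. Their difference keeps its sign, and so does
the martingale $\wt U-U=\tanh\wt X-\tanh X$. Hence
$\E|\wt U_t-U_t|=\E|\wt U_T-U_T|$ for $t\geq T$. In both cases,
\eqref{eq:U-close} applies.

(ii) Let $\psi=\varphi/\Gamma'$. By Lemma~\ref{lem:curvature},
$\|\psi\|_\infty+\|\psi'\|_\infty\leq C\|\varphi'\|_\infty$. Integrating
\eqref{eq:means} against $\psi$ gives
$\int_0^T\psi\alpha\Gamma'\dd t=\int_0^T\psi'\,\E V\dd t$, and likewise for
$\wt\zeta$ with the same $\psi$. Subtracting, we find
\[
 \int_0^T\varphi\,(\wt\alpha-\alpha)\dd t
 =\int_0^T\psi'\,\E(\wt V-V)\dd t
 -\int_0^T\psi\,\wt\alpha\,\E(\wt V^2-V^2)\dd t.
\]
Since $|\wt V^2-V^2|\leq2|\wt V-V|$, the claim follows from
\eqref{eq:U-close} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Persistence of the atoms}

In this subsection and in Sections~\ref{sec:limit} and~\ref{sec:step}, we
fix an admissible $\Xi$ whose Parisi measure is nondegenerate and $r$-RSB.
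Its objects are marked with a star, and the atoms of $\zeta_*$ are
$0=t_0<\dots<t_r$.

\begin{proposition}\label{prop:persistence}
Let $\Xi_n$ be admissible covariances with Parisi measures $\zeta_n$.
Assume that $\Xi_n\to\Xi$ in $C^2([0,b])$ for every $b<1$, and that
$M(\zeta_*,\zeta_n)\to0$. Fix $T>t_r$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\alpha_n(T)\to1$, and $D_n\to D_*$ uniformly on
$[0,\infty)$.
\item For large $n$, the set $K_n\cap[0,T]$ has exactly $r+1$ points. All
are atoms of $\zeta_n$, and $\Gamma_n'<q_n'$ at the positive ones.
\end{enumerate}
\end{proposition}

\begin{proof}
We may apply Lemma~\ref{lem:stability} on arbitrarily long intervals. It
shows that $\Gamma_n\to\Gamma_*$ locally uniformly. The same then holds for
the derivatives, which are all $16$-Lipschitz. The lemma also shows that
$\alpha_n\to\alpha_*$ as distributions on $(0,\infty)$. By monotonicity,
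$\alpha_n(t)\to\alpha_*(t)$ for all $t\notin\{t_0,\dots,t_r\}$. In
particular, $\alpha_n(T)\geq\frac12$ for large $n$, and \eqref{eq:decay}
gives
\begin{equation}\label{eq:tail}
 \Gamma_n'(t)\leq1-\Gamma_n(t)\leq e^{-(t-T)/8},\qquad t\geq T.
\end{equation}
Dominated convergence now yields $\int_0^\infty|\Gamma_n-\Gamma_*|\dd t\to0$,
which proves (i).

Choose disjoint intervals $I_i=[t_i-\delta,t_i+\delta]\cap[0,\infty)$
inside $[0,T]\cap[0,\Xi'(1))$. For small $\delta>0$, we have
$\Gamma_*'<q_*'$ on $I_1,\dots,I_r$ by nondegeneracy, and
$\Xi''\circ q_*<1$ on $I_0$ by admissibility. The monotone functions $q_n$
converge pointwise to the continuous function $q_*$, and hence uniformly on
$[0,T]$. Recall that $q_n'=1/(\Xi_n''\circ q_n)$. For large $n$, it follows
that $\Gamma_n'<q_n'$ on $I_1,\dots,I_r$, and that $\Gamma_n'\leq1<q_n'$ on
$I_0\setminus\{0\}$. By Lemma~\ref{lem:contact}(ii), each $I_i$ contains at
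most one point of $K_n$. Since $\zeta_n(I_i)\to\zeta_*(\{t_i\})>0$, it
contains exactly one, and this point is an atom. On the rest of $[0,T]$,
the function $D_*-L_*$ is bounded below by a positive constant, and
$D_n-L_n$ converges to it uniformly. So there are no other contact points.
\end{proof}

\begin{corollary}\label{cor:open}
If admissible covariances $\Xi_n$ converge to $\Xi$ in $C^2([0,1])$, then
their Parisi measures are nondegenerate and $r$-RSB for large $n$.
\end{corollary}

\begin{proof}
By \eqref{eq:M-upper} and \eqref{eq:L},
$M(\zeta_*,\zeta_n)\leq2\|L_n-L_*\|_\infty\leq2\|\Xi_n-\Xi\|_\infty\to0$.
Apply Proposition~\ref{prop:persistence} with $T=\Xi'(1)+1$, noting that
$K_n\subset[0,T]$ for large $n$.
\end{proof}

\section{The limiting transition}\label{sec:limit}

Set $\lc=2s_\Xi$. We show that $\lc$ is the gap between $D_*$ and $L_*$ at
infinity, and deduce that the perturbed Parisi measure is close to
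$\zeta_*$ unless $\lambda$ exceeds $\lc$ by a definite amount.

\subsection{Entropy and the critical coefficient}

The computation below recovers, for $S=\Xi'(1)$, the entropy formula of
\cite[Corollary~3.3]{AL}. We need its limit as $S\to\infty$.

\begin{lemma}\label{lem:entropy}
We have $D_*(\infty)=\Xi(1)+\lc$ and $\lc>0$.
\end{lemma}

\begin{proof}
We omit the stars and take $S\geq\Xi'(1)$. Since $L=D$ on $\supp\zeta$,
integration by parts gives $\int_0^S\alpha(\Gamma-q)\dd t=\Xi(1)-D(S)$.
With \eqref{eq:dictionary} and \eqref{eq:value}, this yields
\[
 \mathfrak p(1)=\log2+\E\log\cosh X_S-\int_0^S\alpha\Gamma\dd t
 +\frac{\Xi(1)-D(S)}2.
\]
By It\^o's formula,
$\E[X_S\tanh X_S]=\E[X_SU_S]=\int_0^S(\alpha\Gamma+\E V)\dd t$. Writing
$\mathfrak h(x)=\log2+\log\cosh x-x\tanh x$, we get
\begin{equation}\label{eq:pressure}
 \mathfrak p(1)=\E\mathfrak h(X_S)+\int_0^S\E V_t\dd t+\frac{\Xi(1)-D(S)}2.
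\end{equation}
From \eqref{eq:means} and $\E V_S=1-\Gamma(S)$, we have
$\E V_t=1-\Gamma(t)-\int_t^S(1-\alpha)\Gamma'\dd s$. By Fubini's theorem,
\[
 \int_0^S\E V_t\dd t
 =D(S)-\int\Bigl(\int_0^ts\,\Gamma'(s)\dd s\Bigr)\zeta(\mathrm dt).
\]
The inner integral is $D(t)-t(1-\Gamma(t))$. On $\supp\zeta$, this equals
$L(t)-t(1-q(t))=\Xi(q(t))$. So the right side is $D(S)-\int\Xi\dd\mu$, and
\eqref{eq:pressure} and \eqref{eq:derivative} give
\[
 s_\Xi=\E\mathfrak h(X_S)+\frac{D(S)-\Xi(1)}2.
\]
Let $S\to\infty$. By \eqref{eq:decay}, $\E\sech^2X_S=1-\Gamma(S)\to0$, so
$|X_S|\to\infty$ in probability. As $\mathfrak h$ is continuous and
vanishes at $\pm\infty$, the first term tends to zero. This proves the
identity. Positivity follows from $D(\infty)>D(\Xi'(1))\geq\Xi(1)$.
\end{proof}

\subsection{Comparison with the unperturbed model}

For even $p\geq4$ and $\lambda\geq0$, the covariance $\Xi_{p,\lambda}$ is
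admissible. We attach the subscript $(p,\lambda)$ to its Parisi measure and
the related objects.

\begin{lemma}\label{lem:comparison}
There are numbers $\varepsilon_p\to0$ such that, for all
$\lambda\in[0,2\lc]$,
\begin{gather}
 L_{p,\lambda}\leq L_*+\varepsilon_p\quad\text{on }[0,\sqrt p],
 \label{eq:L-close}\\
 M(\zeta_*,\zeta_{p,\lambda})\leq\varepsilon_p
 +(\lambda-\lc)_+\,\zeta_{p,\lambda}\bigl((\sqrt p,\infty)\bigr).
 \label{eq:M-small}
\end{gather}
\end{lemma}

\begin{proof}
Take $\varepsilon_p=p^{-1/4}+2\lc e^{-p^{1/4}}+D_*(\infty)-D_*(\sqrt p)$.
To get \eqref{eq:L-close}, insert $y=\min\{q_*(t),1-p^{-3/4}\}$ into the
formula \eqref{eq:L} for $L_{p,\lambda}(t)$. Since $L_{p,\lambda}\geq L_*$,
the first inequality in \eqref{eq:M-upper} gives
\[
 M(\zeta_*,\zeta_{p,\lambda})\leq\int(L_{p,\lambda}-D_*)\dd\zeta_{p,\lambda}.
\]
On $[0,\sqrt p]$, the integrand is at most $\varepsilon_p$, by
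\eqref{eq:L-close} and $L_*\leq D_*$. On $(\sqrt p,\infty)$, it is at most
$\Xi(1)+\lambda-D_*(\sqrt p)\leq\lambda-\lc+\varepsilon_p$, by
Lemma~\ref{lem:entropy}.
\end{proof}

\section{Adding one RSB step}\label{sec:step}

Let $T=\Xi'(1)$, and fix $T_0\in(t_r,T)$. The constants $c,C>0$ in this
section depend only on $\Xi$ and $T_0$. A contact point larger than
$\sqrt p$ is called an \emph{upper contact point}.

\subsection{Counting the contact points}

\begin{proposition}\label{prop:count}
There is $\eta\in(0,\lc)$ such that the following hold for all sufficiently
large even $p$ and all $\lambda\in\Lambda=[0,\lc+\eta]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $K_{p,\lambda}\cap[0,\sqrt p]$ consists of $r+1$ atoms of
$\zeta_{p,\lambda}$, all in $[0,T_0]$.
\item There is at most one upper contact point $t$. If it exists, then
$q_{p,\lambda}(t)\geq1-e^{-(\sqrt p-T)/8}$.
\item We have $\Gamma_{p,\lambda}'<q_{p,\lambda}'$ at every positive
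contact point.
\end{enumerate}
\end{proposition}

\begin{proof}
If not, one of the assertions fails at each term of a sequence
$(p_n,\lambda_n)$ with $p_n\to\infty$ and $0\leq\lambda_n\leq\lc+1/n$. We
index the corresponding objects by $n$. By \eqref{eq:M-small},
$M(\zeta_*,\zeta_n)\to0$. Also, $\Xi_n\to\Xi$ in $C^2([0,b])$ for every
$b<1$, so Proposition~\ref{prop:persistence} applies. We examine three
regions for large $n$.

\emph{The interval $[0,T]$.} Use Proposition~\ref{prop:persistence}(ii)
with both $T_0$ and $T$. There are exactly $r+1$ contact points here. They
are atoms, they lie in $[0,T_0]$, and the positive ones satisfy (iii).

\emph{The interval $[T,\sqrt{p_n}]$.} Since $D_n$ is increasing,
\eqref{eq:L-close} gives on this interval
\[
 D_n-L_n\geq D_n(T)-\Xi(1)-\varepsilon_{p_n}\longrightarrow D_*(T)-L_*(T).
\]
The limit is positive because $T\notin K_*$. So there is no contact here.

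\emph{The interval $[\sqrt{p_n},\infty)$.} By \eqref{eq:tail},
$\Gamma_n'\leq1-\Gamma_n\leq e^{-(\sqrt{p_n}-T)/8}$ here. On the other
hand, $q_n'\geq1/\Xi_n''(1)\geq cp_n^{-2}$ throughout $(0,\Xi_n'(1))$. Thus
$\Gamma_n'<q_n'$ where the two intervals meet. Lemma~\ref{lem:contact} allows
at most one contact point, and gives $q_n=\Gamma_n$ at that point.

All three assertions therefore hold for large $n$, a contradiction.
\end{proof}

Fix this $\eta$. By Lemma~\ref{lem:contact}(iii), for large $p$ and
$\lambda\in\Lambda$ exactly one of the following occurs.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is no upper contact point, and $\zeta_{p,\lambda}$ is
nondegenerate and $r$-RSB.
\item There is an upper contact point of mass zero, and $\zeta_{p,\lambda}$
is degenerate and $r$-RSB.
\item There is an upper contact point of positive mass, and
$\zeta_{p,\lambda}$ is nondegenerate and $(r+1)$-RSB.
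\end{enumerate}

\subsection{Monotonicity in the coefficient}

\begin{proposition}\label{prop:monotone}
Let $p$ be even and sufficiently large, and let $\lambda<\wt\lambda$ belong
to $\Lambda$. If the Parisi measures at $\lambda$ and $\wt\lambda$ are both
$r$-RSB, then case \textup{(a)} holds at $\lambda$.
\end{proposition}

\begin{proof}
Write $\Psi=\Xi_{p,\lambda}$, $\wt\Psi=\Xi_{p,\wt\lambda}$, and
$h=\wt\lambda-\lambda$, and use plain symbols and tildes for the two
models. Both Parisi measures are supported in $[0,T_0]$. Put
$b=q_*(T_0)<1$, and let $d$ be the degree of $\Xi$. We assume $p\geq2d$.

\emph{Step 1: The function $D$ moves slowly.} For $0<t\leq T_0$, we have
$0<q(t)\leq b$. Differentiating $\Psi'(q)=t$ in $\lambda$ and then in $t$
gives
\[
 \partial_t\partial_\lambda q
 =-\frac{p\,q^{p-2}}{\Psi''(q)^2}
 \Bigl(p-1-\frac{q\Psi'''(q)}{\Psi''(q)}\Bigr).
\]
Here $0\leq q\Psi'''\leq(p-2)\Psi''$ and $\Psi''\geq\Xi''\geq cq^{d-2}$, so
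$|\partial_t\partial_\lambda q|\leq Cp^2b^p$. This bound holds for every
coefficient between $\lambda$ and $\wt\lambda$. Hence $\varphi=\wt q-q$,
which vanishes at $0$, has Lipschitz constant at most $Cp^2b^ph$ on
$[0,T_0]$. Extend it affinely to $[T_0,T_0+1]$ so that $\varphi(T_0+1)=0$.
The Lipschitz bound persists with a larger $C$. Since $\wt\alpha=\alpha$
beyond $T_0$, \eqref{eq:M-upper} and Lemma~\ref{lem:stability}(ii) show
that $M=M(\zeta,\wt\zeta)$ satisfies
\[
 M\leq\int(\wt L-L)\dd(\wt\zeta-\zeta)
 =\int_0^{T_0+1}\varphi\,(\wt\alpha-\alpha)\dd t
 \leq Cp^2b^ph\sqrt M.
\]
Thus $\sqrt M\leq Cp^2b^ph$, and Lemma~\ref{lem:stability}(i) yields
\begin{equation}\label{eq:slow}
 |\wt D(s)-D(s)|\leq Cp^2b^ph\,s,\qquad s\geq0.
\end{equation}

\emph{Step 2: An upper contact point would force it to move fast.} Suppose
that $t$ is an upper contact point for $\Psi$. Set $Q=q(t)=\Gamma(t)$ and
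$s=\wt\Psi'(Q)$, so that $s\leq Cp$ and $\wt q(s)=Q$. The concave function
$D$ has value $(1-Q)t+\Psi(Q)$ and slope $1-Q$ at $t$. Therefore
\[
 D(s)\leq(1-Q)s+\Psi(Q),\qquad\text{while}\qquad
 \wt D(s)\geq\wt L(s)=(1-Q)s+\wt\Psi(Q).
\]
Subtracting and using \eqref{eq:slow}, we get $hQ^p\leq Cp^3b^ph$. But
$Q^p\geq\frac12$ for large $p$ by Proposition~\ref{prop:count}(ii), whereas
$p^3b^p\to0$. This is a contradiction.
\end{proof}

\subsection{The transition}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
Lemma~\ref{lem:entropy} gives $s_\Xi>0$. For large even $p$, let $A_p$ be
the set of $\lambda\in\Lambda$ for which $\zeta_{p,\lambda}$ is $r$-RSB. It
contains $0$. By Corollary~\ref{cor:open}, applied at $\Xi_{p,\lambda}$,
cases (a) and (c) each hold on a relatively open subset of $\Lambda$. In
particular, $A_p$ is closed. Define $\lcp=\max A_p$.

By Proposition~\ref{prop:monotone}, case (a) holds at every point of $A_p$
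below $\lcp$. Hence $A_p\cap[0,\lcp)$ is both open and closed in
$[0,\lcp)$, and so $A_p=[0,\lcp]$. Case (c) holds on the rest of $\Lambda$.
This is the asserted phase diagram, and it determines $\lcp$ uniquely.

It remains to locate $\lcp$. We index the objects of $\Xi_{p,\lcp}$ by $p$.
The measure $\zeta_p$ is supported in $[0,T_0]$, so $M(\zeta_*,\zeta_p)\to0$
by \eqref{eq:M-small}. By Proposition~\ref{prop:persistence}(i),
$D_p\to D_*$ uniformly on $[0,\infty)$. Using Lemma~\ref{lem:entropy}, we
obtain
\[
 \Xi(1)+\lcp=L_p(\infty)\leq D_p(\infty)\longrightarrow\Xi(1)+\lc.
\]
Thus $\lcp<\lc+\eta$ for large $p$. Case (a) is an open condition, so it
cannot hold at $\max A_p$. We are therefore in case (b). The measure
$\zeta_p$ is degenerate, and its upper contact point $t$ satisfies
\[
 \Xi(1)+\lcp\geq L_p(t)=D_p(t)\geq D_p(\sqrt p)\longrightarrow\Xi(1)+\lc.
\]
The last two displays show that $\lcp\to\lc$. In particular,
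$|\lcp-\lc|<\eta$ for large $p$.
\end{proof}

\section{Iteration and open phases}\label{sec:iteration}

We finish with the induction of \cite[Section~5]{AL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Xi^{(0)}(q)=q^4/16$, the second derivative is at most $\frac34$ on
$[0,1]$, so $q'\geq\frac43>\Gamma'$. By Lemma~\ref{lem:contact}, the
contact set is $\{0\}$. Hence the Parisi measure is nondegenerate and
$0$-RSB.

Suppose that $\Xi^{(j)}$ is admissible, has degree $p_j$, and has a
nondegenerate $j$-RSB Parisi measure. Apply Theorem~\ref{thm:transition} to
$\Xi^{(j)}$, take a sufficiently large even $p_{j+1}>p_j$, and set
\[
 \Xi^{(j+1)}(q)=\Xi^{(j)}(q)+\bigl(2s_{\Xi^{(j)}}+\eta\bigr)q^{p_{j+1}}.
\]
This covariance is admissible, and its Parisi measure is nondegenerate and
$(j+1)$-RSB.

After $k$ steps, let $\mathcal O_k$ consist of the vectors in
$(0,\infty)^{k+1}$ for which $\sum_{j=0}^kc_jq^{p_j}$ has a nondegenerate
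$k$-RSB Parisi measure. All these polynomials are admissible, since every
exponent is at least $4$. The set $\mathcal O_k$ contains the coefficients
of $\Xi^{(k)}$, and it is open by Corollary~\ref{cor:open}.
\end{proof}

\end{document}
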